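# Convexity of persistence exponents and fractionally integrated fractional Brownian noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\theta_{\alpha,H}$ be the persistence exponent of fractional Brownian noise with Hurst parameter $H$, integrated $\alpha$ times. We prove that $\theta_{\alpha,H}$ is strictly decreasing and convex in $\alpha$ on the whole parameter domain. This refutes, unconditionally, the Molchan–Khokhlov hypothesis $\theta_{2,H}=H(1-H)$. The derivative of $\theta_{2,H}$ at $H=1/2$ equals $-1/18$. The hypothesis fails for every $H\ne1/2$ in $[1/4,3/5]$, and for every $H$ near $0$ or $1$. We also find the exact asymptotics $\theta_{\alpha,H}\sim\sin^2(\pi H)/(\pi\kappa)^2$ as $\kappa=\alpha+H-1\downarrow0$. The main tool is a convexity property of the persistence exponent as a functional of the logarithm of the spectral density.

## 1. The problem and the results

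***Introduction.*** Let $w_H$ be fractional Brownian motion, $0<H<1$, and put $\bar H=1-H$. For $\kappa=\alpha+H-1>0$ consider

$$I_{\alpha,H}(t)=\frac1{\Gamma(\alpha)}\int_0^t(t-x)^{\alpha-1}dw_H(x),\qquad P(I_{\alpha,H}(t)<1,\ 0<t<T)=T^{-\theta_{\alpha,H}+o(1)}.$$

Molchan [13, Lemma 1.1 and Statement 1.3(a)] showed that $\theta_{\alpha,H}$ exists and is also the persistence exponent of the dual stationary process $e^{-\kappa t}I_{\alpha,H}(e^t)$. The spectral density of that process is proportional to

$$\frac{\cosh\pi\lambda}{(\sinh^2\pi\lambda+\sin^2\pi H)\,|\Gamma(1+\kappa+i\lambda)|^2}.$$

We work with logarithms of spectral densities. Let $\mathcal V$ be the linear space of even smooth functions $q$ with $q(0)=0$ and $|q^{(j)}(\lambda)|\le C_j(1+|\lambda|)^{-j}$ for all $j\ge1$. Let $\mathcal L$ be the convex set of those $\ell\in\mathcal V$ for which $e^{-\ell(\lambda)}=O(|\lambda|^{-1-\eta})$ with some $\eta>0$. For $\ell\in\mathcal L$ let $X_\ell$ be the centered Gaussian stationary process with spectral density $e^{-\ell}$, and set

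$$\Theta_u(\ell)=-\lim_{T\to\infty}T^{-1}\ln P(X_\ell(t)>u,\ 0\le t\le T),\qquad \Theta=\Theta_0 .$$

A change of time gives

$$\Theta(\ell(\cdot/c))=c\,\Theta(\ell),\qquad c>0.\tag{1}$$

Put $e_a(\lambda)=\ln(1+\lambda^2/a^2)$. By the classical product formulas, $\theta_{\alpha,H}=\Theta(\ell_{\kappa,H})$, where

$$\begin{aligned}\ell_{\kappa,H}&=\sum_{n\ge0}\big(e_{n+H}+e_{n+\bar H}-e_{n+1/2}-e_{n+1+\kappa}\big)\\&=\ln(1+\cot^2\pi H\,\tanh^2\pi\lambda)+\sum_{n\ge0}\big(e_{n+1/2}-e_{n+1+\kappa}\big).\end{aligned}\tag{2}$$

Stirling's expansion shows that $\ell_{\kappa,H}\in\mathcal L$. Note that $\ell_{\kappa,H}=\ell_{\kappa,\bar H}$.

***The background to the issue.*** The values $\theta_{1,H}=1-H$ [11] and $\theta_{2,1/2}=1/4$ [16] read, in this notation,

$$\Theta(\ell_{H,H})=1-H,\qquad \Theta(\ell_*)=1/4,\quad\text{where }\ell_*=\ell_{3/2,1/2}=e_{1/2}+e_{3/2}.$$

In particular, $\Theta(e_a)=a$. Molchan and Khokhlov [14] conjectured that $\theta_{2,H}=H\bar H$. This agrees with the bounds $\frac12(H\wedge\bar H)\le\theta_{2,H}\le H\wedge\bar H$ of [12] and with the relation $\theta_{2,H}\sim H\wedge\bar H$ at both endpoints, due to Aurzada and Kilian [2].

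The function $\alpha\mapsto\theta_{\alpha,H}$ is non-increasing; see [1] for $H=1/2$ and [13] in general. For $\kappa\downarrow0$, the estimates of [2] were improved in [13] to

$$c\kappa^{-2}/\ln(1/\kappa)\le\theta_{\alpha,H}\le C\kappa^{-2}.\tag{3}$$

***Motivation.*** It was observed in [13] that the hypothesis would be false if the decrease in $\alpha$ were strict, but strictness was left there as an assumption. We prove it, locate values of $H$ at which the hypothesis fails, and replace (3) by an asymptotic equality.

***Results and comments.***

**Statement 1.1** (*Comparison and convexity*). Let $\ell,\tilde\ell\in\mathcal L$ and $u\in\mathbb R$.

a) If $\ell\ge\tilde\ell$, then $\Theta_u(\ell)\le\Theta_u(\tilde\ell)$.

b) The functional $\Theta_u$ is convex on $\mathcal L$.

Part (a) is due to Feldheim, Feldheim and Mukherjee [7, Theorem 3], and our proof of (b) yields it as well. Part (b) is an analogue of the (B)-theorem of Cordero-Erausquin, Fradelizi and Maurey [5] for symmetric convex sets. The persistence event is not symmetric, and stationarity takes the place of symmetry. For other uses of invariance in variance estimates see [3].

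**Statement 1.2** (*Internal exponents*). For each $H$, the function $\alpha\mapsto\theta_{\alpha,H}$ is strictly decreasing and convex on $(\bar H,\infty)$. Consequently,

$$\theta_{\alpha,H}>\theta_{\alpha,1-H}\qquad\text{for }H<1/2,\ \alpha>\bar H.\tag{4}$$

**Statement 1.3** (*The boundary $\kappa=0$*). As $\kappa\downarrow0$, uniformly in $2\kappa\le H\le1-2\kappa$,

$$\theta_{\alpha,H}=\frac{\sin^2\pi H}{\pi^2\kappa^2}\,(1+o(1)).$$

In particular, the exponent of the Riemann–Liouville process of index $\kappa$ is asymptotic to $(\pi\kappa)^{-2}$.

**Statement 1.4** (*The tangent plane at the integrated Wiener process*). For all $\kappa>0$ and $0<H<1$,

$$\theta_{\alpha,H}\ge\frac14-\frac8{9\pi}\int_0^\infty\sqrt{1-e^{-t}}\,\big(e^{-Ht}+e^{-\bar Ht}-2e^{-t/2}+e^{-5t/2}-e^{-(1+\kappa)t}\big)\frac{dt}t .\tag{5}$$

Moreover, the following derivatives exist and

$$\frac{d}{dH}\theta_{2,H}\Big|_{H=1/2}=\frac{d}{d\alpha}\theta_{\alpha,1/2}\Big|_{\alpha=2}=-\frac1{18}.\tag{6}$$

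First-order formulas around the Ornstein–Uhlenbeck process are known in the physics literature [10, 15]. Here the base process is the integrated Wiener process, and convexity turns the first-order term into a global bound.

**Statement 1.5** (*The hypothesis $\theta_{2,H}=H\bar H$*).

a) $\theta_{2,H}>H\bar H$ for $1/4\le H<1/2$.

b) $\theta_{2,H}<H\bar H$ for $1/2<H\le3/5$.

c) $\theta_{2,H}=H-o(H^2)$ as $H\to0$.

d) $\theta_{2,H}\le\bar H-c\bar H^{3/2}$ for some $c>0$ and all $H$ close to $1$.

**Remark 1.6.** By (c) and (d), the inequalities in (a) and (b) also hold for $H<\varepsilon$ and $H>1-\varepsilon$ respectively, for some $\varepsilon>0$. We expect them on all of $(0,1/2)$ and $(1/2,1)$, but we have not proved this. For the remaining $H$, relation (4) shows that the hypothesis fails at one or both of the points $H$, $1-H$. The exact value of $\theta_{2,H}$ for $H\neq1/2$ is still unknown.

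## 2. Auxiliary statements

We use without comment the log-concavity of Gaussian measures, Gaussian concentration, and the inequalities of Slepian and Sudakov–Fernique (see [9]).

**Statement 2.1** (*Existence and continuity*; special cases of [7, Theorems 1 and 4]). For $\ell\in\mathcal L$, the exponent $\Theta_u(\ell)$ exists, lies in $(0,\infty)$ and is continuous in $u$. If $\ell_n,\ell\in\mathcal L$, $\ell_n\to\ell$ locally uniformly and $e^{-\ell_n}\le C/(1+\lambda^2)$, then $\Theta(\ell_n)\to\Theta(\ell)$.

**Statement 2.2** (*Variance inequalities* [5]). Let $\mu=e^{-U}dx$ be a probability measure on $\mathbb R^n$, with $U$ smooth and $\operatorname{Hess}U\ge I$. For a polynomial $F$ one has $\operatorname{Var}_\mu F\le\int|\nabla F|^2d\mu$. If $\int\nabla F\,d\mu=0$, then

$$\operatorname{Var}_\mu F\le\tfrac12\int|\nabla F|^2d\mu .$$

**Statement 2.3** (*The Kolmogorov diffusion*; [8], [6, Section 2]). Let $Z=(X,V)$ solve $dX=V\,dt$, $dV=dW$. Its generator is $\mathcal G=v\partial_x+\frac12\partial_v^2$. Let $P_t$ be its semigroup killed on leaving $\{x>0\}$, and put $\rho=\max(x^{1/3},|v|)$. There is a smooth function $\varphi>0$ on $\{x>0\}$ such that

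$$\mathcal G\varphi=0,\qquad P_t\varphi=\varphi,\qquad\varphi(c^3x,cv)=c^{1/2}\varphi(x,v),$$

$$\varphi\le C\rho^{1/2},\qquad|\varphi_v|\le C\rho^{-1/2},\qquad|\varphi_x|\le C\rho^{-5/2}.$$

Also, $\varphi\ge c\rho^{1/2}$ for $v\ge0$. The functions $\varphi$ and $\varphi_v$ tend to zero on the exit half-line $\{x=0,\ v<0\}$.

## 3. Proof of the results

### Proof of Statement 1.1

***Step 1. Periodic processes.*** Put $\lambda_j=2\pi j/T$ and $\chi_0=1$. For $j\ge1$ put $\chi_j=\sqrt2\cos\lambda_jt$ and $\chi_{-j}=\sqrt2\sin\lambda_jt$. For an even positive function $f=O(|\lambda|^{-1-\eta})$ define

$$X^T(t)=\sum_{j\in\mathbb Z}\sqrt{2\pi f(\lambda_j)/T}\;\xi_j\chi_j(t),\qquad p_T(f,u)=P(X^T\ge u\text{ everywhere}),$$

where the $\xi_j$ are independent standard normal variables. We claim that, for even $q$ with $q(0)=0$ and over the range of $\tau$ where $fe^{-\tau q}$ is admissible,

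$$\tau\mapsto\ln p_T(fe^{-\tau q},u)\ \text{ is concave, and is non-decreasing if }q\ge0.\tag{7}$$

The series converges uniformly a.s., and $P(\min X^T=u)=0$. So it suffices to treat the partial sum over $|j|\le N$.

The set $\mathcal K=\{y:\sum y_j\chi_j\ge u\}\subset\mathbb R^{2N+1}$ is closed and convex. It is invariant under the orthogonal maps induced by time shifts. Its indicator is a bounded pointwise limit of functions $e^{-V}$ with $V$ smooth, convex and invariant: take $m\operatorname{dist}(\cdot,\mathcal K)^2$, mollified radially at scale $1/m$.

Let $D_\tau$ be the diagonal matrix of coefficients corresponding to $fe^{-\tau q}$, and let $p(\tau)=Ee^{-V(D_\tau\xi)}$. Let $\mu$ be the probability measure with density proportional to $e^{-|\xi|^2/2-V(D_\tau\xi)}$. With $q_j=q(\lambda_j)$, differentiation of the Gaussian density of $D_\tau\xi$ gives

$$(\ln p)'=\tfrac12\sum q_j(1-E_\mu\xi_j^2),\qquad(\ln p)''=\tfrac14\operatorname{Var}_\mu\Big(\sum q_j\xi_j^2\Big)-\tfrac12\sum q_j^2E_\mu\xi_j^2 .$$

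The measure $\mu$ is invariant under time shifts, so $E_\mu\xi_j=0$ for $j\ne0$. Since $q_0=0$, the gradient of $\sum q_j\xi_j^2$ has mean zero. Statement 2.2 now gives $E_\mu\xi_j^2\le1$ for $j\neq0$, and $(\ln p)''\le0$. This proves (7).

***Step 2. Passage to the line.*** It remains to show that, for $f=e^{-\ell}$ with $\ell\in\mathcal L$,

$$-T^{-1}\ln p_T(f,u)\to\Theta_u(\ell).\tag{8}$$

Let $k$ be the unitary Fourier transform of $\sqrt f$. Integration by parts shows that $k$ is smooth off the origin and that $k,k'$ decay faster than any power. Realize the two processes as

$$X(t)=\int k(t-s)\,dW(s),\qquad X^T(t)=\int_0^T\sum_nk(t-s+nT)\,dW(s).$$

On $I=[T^{1/4},T-T^{1/4}]$, the difference $X^T-X$ involves only values $k(r)$ with $|r|\ge T^{1/4}$. Hence this difference and its derivative have variances $O(T^{-m})$ for every $m$. For fixed $\varepsilon>0$ and large $T$, concentration gives

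$$P\big(\sup\nolimits_I|X^T-X|>\varepsilon\big)\le e^{-T^2}.$$

Thus $p_T(f,u)\le P(X>u-2\varepsilon\text{ on }I)+e^{-T^2}$.

For the opposite bound, let $K$ be the convex set of periodic functions that are $\ge u+\varepsilon$ on $I$ and $\ge u-T^{0.6}$ on the complementary arc. The expected supremum of $|X^T|$ over that arc is $O(T^{1/4})$. Therefore

$$P(X^T\in K)\ge P(X>u+2\varepsilon\text{ on }I)-e^{-T^2}-e^{-cT^{1.2}}.$$

Take $n=\lfloor T^{3/4}/3\rfloor$ shifts of $K$ whose exceptional arcs are disjoint. For large $T$, every function in their Minkowski average is $\ge u$, because $T^{0.6}/n\to0$. Log-concavity gives $p_T(f,u)\ge P(X^T\in K)$.

Continuity of $\Theta_u$ in $u$ yields (8). Relations (7) and (8) prove the statement. ∎

### Proof of Statement 1.2

We shall often use the functions

$$q_a(\lambda)=-\partial_ae_a(\lambda)=\frac{2\lambda^2}{a(a^2+\lambda^2)}=2\int_0^\infty(1-\cos\lambda t)\,e^{-at}dt .$$

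They are decreasing and convex in $a$. By (2), $\partial_\kappa\ell_{\kappa,H}=\sum_{n\ge1}q_{n+\kappa}$. Hence $\ell_{\kappa,H}(\lambda)$ is increasing and concave in $\kappa$. Statement 1.1 then shows that $\Theta(\ell_{\kappa,H})$ is convex in $\kappa$.

Let $\kappa'>\kappa$. Then

$$\ell_{\kappa',H}-\ell_{\kappa,H}\ge e_{1+\kappa}-e_{1+\kappa'}\ge\frac{c\lambda^2}{1+\lambda^2},\qquad|\lambda\,\ell_{\kappa,H}'(\lambda)|\le\frac{C\lambda^2}{1+\lambda^2}.$$

So $\ell_{\kappa',H}(\lambda)\ge\ell_{\kappa,H}((1+\varepsilon)\lambda)$ for some $\varepsilon>0$ and all $\lambda$. By Statement 1.1(a) and (1),

$$\Theta(\ell_{\kappa',H})\le\Theta(\ell_{\kappa,H})/(1+\varepsilon).$$

The exponents are positive, so the decrease is strict. Finally, replacing $H<1/2$ by $\bar H$ at fixed $\alpha$ increases $\kappa$ and leaves $\cot^2\pi H$ unchanged. This gives (4). ∎

### Proof of Statement 1.3

Put $s=\sin^2\pi H$ and $y=\pi\lambda>0$. Formula (2) can be written as

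$$e^{\ell_{\kappa,H}(\lambda)}=y\,\big(\coth y+(s^{-1}-1)\tanh y\big)\,e^{r(\lambda)},\qquad r=\sum_{n\ge1}(e_n-e_{n+\kappa}).\tag{9}$$

The function $r$ increases with $\lambda$. By convexity of $a\mapsto q_a$, we have $r\le\kappa\sum_{n\ge1}q_n\le\kappa e_{1/2}$.

***Upper bound.*** Let $c=s/\sin^2\pi\kappa$. Then $c\ge2$ when $\kappa\le1/4$ and $2\kappa\le H\le1-2\kappa$. We claim that $\ell_{\kappa,H}(\lambda)\ge\ell_{\kappa,\kappa}(\lambda/c)$. By (9) with $y=cz$, it suffices to check that

$$c\coth cz+c(s^{-1}-1)\tanh cz\ge\coth z+(cs^{-1}-1)\tanh z .$$

Since $\tanh cz\ge\tanh z$, this follows from

$$c\coth cz\ge\coth z+(c-1)\tanh z .$$

The last relation is an equality at $c=1$ and at $c=2$, and its left side is convex in $c$. Hence it holds for $c\ge2$. Statement 1.1(a) and (1) give

$$\theta_{\alpha,H}\le(1-\kappa)\,\frac{\sin^2\pi H}{\sin^2\pi\kappa}.$$

***Lower bound. Step 1.*** Write $\tau=\tanh y$. Since $2/s-1/s^2\le1$,

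$$\Big(\frac{1-\tau^2}\tau+\frac\tau s\Big)^2=\frac1{s^2}+(1-\tau^2)\Big(\frac{1-\tau^2}{\tau^2}+\frac2s-\frac1{s^2}\Big)\le\frac1{s^2}+\frac1{\sinh^2y}\le\frac1{s^2}+\frac1{y^2}.$$

Thus (9) gives $\ell_{\kappa,H}(\lambda)\le(\frac12+\kappa)\,e_1(\pi\lambda/s)$, and so

$$\theta_{\alpha,H}\ge\frac s\pi\,\vartheta_\kappa,\qquad\vartheta_\kappa=\Theta\big((\tfrac12+\kappa)e_1\big).$$

It remains to prove that $\liminf\pi\kappa^2\vartheta_\kappa\ge1$.

Let $X$ be the corresponding process, normalized to unit variance. Its correlation function is

$$B(t)=\frac1{\Gamma(\kappa)}\int_0^\infty x^{\kappa-1}e^{-x-t^2/4x}dx .$$

It is positive and decreasing in $|t|$, and $\int_{\mathbb R}B=2\sqrt\pi\,\Gamma(\kappa+\frac12)/\Gamma(\kappa)\sim2\pi\kappa$. Restricting the integral for $1-B$ to $x\le\kappa t^2$ gives

$$1-B(t)\ge(1-o(1))\,|t|^{2\kappa}\qquad\text{uniformly in }|t|\le1.$$

***Step 2.*** Let $\Delta=\kappa^2$ and $M=E\max_{[0,\Delta]}X$. We show by a standard tree comparison that $\liminf\sqrt\kappa\,M\ge2$. (For the order $\kappa^{-1/2}$ in the case of fractional Brownian motion see [4].)

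Fix $N\ge2$ and put $\varrho=(2N)^{-\kappa}$. Consider the points $\Delta\sum_{j=1}^n2d_j(2N)^{-j}$ with digits $d_j\in\{0,\dots,N-1\}$. If two such points $t,t'$ first differ in digit $j$, then $|t-t'|\ge\Delta(2N)^{-j}$. Hence $E(X(t)-X(t'))^2\ge2A\varrho^{2j}$, where $A\to1$ as $\kappa\to0$.

The tree process

$$Y=\sqrt{A(1-\varrho^2)}\sum_{j=1}^n\varrho^j\,\xi_{d_1\dots d_j},$$

with independent standard normal $\xi$'s, has smaller increments. Choose its digits greedily, apply Sudakov–Fernique, and let $n\to\infty$. We get

$$M\ge m_N\sqrt{A(1-\varrho^2)}\,\frac\varrho{1-\varrho}\sim m_N\sqrt{\frac2{\kappa\ln2N}},$$

where $m_N\sim\sqrt{2\ln N}$ is the expected maximum of $N$ independent standard normal variables. Letting $N\to\infty$ proves the claim.

***Step 3.*** Split $[0,n\Delta]$ into intervals $I_1,\dots,I_n$ of length $\Delta$. The variable $F=\sum_j\max_{I_j}X$ has mean $nM$. It is the supremum of the Gaussian variables $\sum_jX(t_j)$, $t_j\in I_j$. Since $B$ decreases, their variances are at most $n(3+\Delta^{-1}\int_{\mathbb R} B)$. Concentration gives

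$$P(X<0\text{ on }[0,n\Delta])\le P(F\le0)\le\exp\Big(-\frac{n\Delta M^2}{2(3\Delta+\int_{\mathbb R} B)}\Big).$$

Therefore $\vartheta_\kappa\ge(1-o(1))\,\dfrac{4/\kappa}{4\pi\kappa}$, as required. ∎

### Proof of Statement 1.4

***Step 1. Directional derivatives.*** For $q\in\mathcal V$ put $\|q\|=\sup|q|/e_1$ and

$$D(q)=\lim_{\varepsilon\downarrow0}\varepsilon^{-1}\big[\Theta(\ell_*+\varepsilon q)-\tfrac14\big].$$

By Statement 1.1, $D$ is finite, sublinear and non-increasing. Hence it is Lipschitz in $\|\cdot\|$. Convexity gives

$$\Theta(\ell_*+q)\ge\tfrac14+D(q)\qquad\text{if }\ell_*+q\in\mathcal L.\tag{10}$$

If $\ell_\varepsilon\in\mathcal L$ and $\|\ell_\varepsilon-\ell_*-\varepsilon q\|=o(\varepsilon)$, then $\ell_\varepsilon$ lies between $\ell_*+\varepsilon(q\pm\delta e_1)$ for any fixed $\delta>0$ and small $\varepsilon$. Therefore

$$\Theta(\ell_\varepsilon)=\tfrac14+\varepsilon D(q)+o(\varepsilon),\qquad\varepsilon\downarrow0.\tag{11}$$

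We compute $D$ by means of the Kolmogorov diffusion conditioned to stay positive.

***Step 2. A representation of $\varphi_v$.*** For $z=(x,v)$ put

$$p_t(z)=t^{-2}\exp\Big(-\frac{6x^2}{t^3}-\frac{6xv}{t^2}-\frac{2v^2}t\Big),\qquad J_t(z)=p_t(z)\,\varphi\Big(\frac x{t^3},\frac{3x+tv}{t^2}\Big).$$

Up to a constant, $p_t$ is the free transition density from $z$ to the origin. By homogeneity, $J_t=t^{-1/2}p_t\,\varphi(x,v+3x/t)$.

Direct differentiation, using $\mathcal G\varphi=0$, gives $\partial_tJ_t=\mathcal GJ_t$. Also $J_t$ vanishes on the exit half-line, and

$$J_t\le Ct^{-9/4}e^{-c(x^2/t^3+v^2/t)}.$$

By Itô's formula, $P_sJ_t=J_{s+t}$. We claim that, for a constant $c_0$,

$$\varphi_v=c_0\int_0^\infty rJ_r\,dr.\tag{12}$$

Let $U_j=\int_0^\infty r^jJ_r\,dr$ for $j=0,1$. Then $\mathcal GU_0=0$, $\mathcal GU_1=-U_0$ and $U_j\le C\rho^{2j-5/2}$. Moreover, $U_0\ge c\rho^{-5/2}$ for $v\ge0$.

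Both $U_0$ and $\varphi_x$ have the form $x^{-5/6}F(vx^{-1/3})$, where

$$F''(y)=\tfrac23y^2F'(y)+\tfrac53yF(y).$$

Call the two solutions $F_0$ and $F_1$. The Wronskian formula gives $(F_1/F_0)'=Ce^{2y^3/9}/F_0^2$. As $y\to+\infty$, both $F_0$ and $F_1/F_0$ are bounded, so $C=0$. Thus $\varphi_x=c_0U_0$.

Since $\mathcal G\varphi_v=-\varphi_x$, the function $w=\varphi_v-c_0U_1$ satisfies $\mathcal Gw=0$. It vanishes on the exit half-line, and $|w|\le C\rho^{-1/2}$. The Green function $\int_0^\infty p_t\,dt$ is comparable to $\rho^{-2}$. Hence, from a fixed point $z$, the diffusion reaches $\{\rho\le\delta\}$ with probability $O(\delta^2)$.

Stop $w(Z_t)$ on leaving $\{x>0,\ \delta<\rho<R\}$. This gives $|w(z)|\le C_z\delta^{3/2}+CR^{-1/2}$. So $w=0$, which is (12).

***Step 3. The conditioned process.*** Under the semigroup $\varphi^{-1}P_t\varphi$ one has $dV=dW+b(Z)\,dt$, where $b=\varphi_v/\varphi$. The time reversal of the free diffusion is obtained by $v\mapsto-v$. Hence the probability densities

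$$\pi_t(x,v)=C\,J_t(x,-v)\,\varphi(x,v)$$

form an entrance law. They define a self-similar Markov process $(Z_t)_{t>0}$ with $X>0$. In this step all expectations refer to that process.

Let $\sigma=sr/(s+r)$ and $y=v+3x/r$. Comparing the exponents and the arguments of $\varphi$, one checks that

$$J_s(x,-v)\,J_r(x,v)=(s+r)^{-5/2}J_\sigma(x,-y)\,\varphi(x,y).$$

Since $EX_\sigma=C\sigma^{3/2}$, it follows that

$$\iint x\,J_s(x,-v)J_r(x,v)\,dx\,dv=C(sr)^{3/2}(s+r)^{-4}.$$

Together with (12) and $P_{1-s}J_r=J_{r+1-s}$, this gives, for $0<s\le1$ and a constant $K$,

$$E[X_s\,b(Z_1)]=K\int_0^\infty r\,[s(r+1-s)]^{3/2}(r+1)^{-4}dr.\tag{13}$$

Pass to the stationary processes

$$\xi(t)=e^{-3t/2}X_{e^t},\qquad\eta(t)=e^{-t/2}V_{e^t},\qquad\beta(t)=e^{t/2}b(Z_{e^t}).$$

With a new Wiener process $W$, they satisfy

$$\xi'=\eta-\tfrac32\xi,\qquad d\eta=-\tfrac12\eta\,dt+dN,\qquad dN=dW+\beta\,dt.\tag{14}$$

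Given $Z_1$, the relative entropy of the conditioned law with respect to the free law on $[1,e^T]$ is $E\ln[\varphi(Z_{e^T})/\varphi(Z_1)]$. By scaling, this equals $T/4$. Girsanov's theorem therefore gives $\frac12E\beta^2=\frac14$.

Put $M(t)=(1-e^{-t})^{3/2}$. The substitution $r+1=e^t$ in (13) gives, for $s\ge0$,

$$\Psi(s):=E[\xi(-s)\beta(0)]=K\int_0^\infty(e^{-t/2}-e^{-3t/2})\,M(t+s)\,dt .$$

Hence $\Psi''-2\Psi'+\frac34\Psi=KM$. For $a>0$ define the stationary process

$$\zeta(t)=\eta(t)+(\tfrac12-a)\,\xi(t)+(a-\tfrac12)(a-\tfrac32)\int_0^\infty e^{-as}\xi(t-s)\,ds .$$

It satisfies $d\zeta=-a\zeta\,dt+dN$. Since $E[\eta(0)\beta(0)]=\frac32\Psi(0)-\Psi'(0)$, integration by parts gives

$$E[\beta(0)\zeta(0)]=K\int_0^\infty e^{-as}M(s)\,ds=:K\,L(a).\tag{15}$$

***Step 4. An entropy bound.*** Let $a\notin\{\frac12,\frac32\}$ and $|\varepsilon|<a$. Consider the same linear equations for $(\xi,\eta,\zeta)$, now with $dN=dW-\varepsilon\zeta\,dt$. Their stationary solution is Gaussian, with a non-degenerate law at each time. Its component $\xi$ has spectral density proportional to $\exp(-\ell_*-e_{a+\varepsilon}+e_a)$.

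Compare this Gaussian law on $[0,T]$ with the law of the conditioned process of Step 3. In the latter, replace the initial value $\zeta(0)$ by an independent standard normal variable. This changes $\zeta(t)$ by $O(e^{-at})$ in $L^2$ and makes the relative entropy at time $0$ finite. By Girsanov's theorem, the total relative entropy is

$$\tfrac T2\,E(\beta+\varepsilon\zeta)^2+O(1).$$

The conditioned law is carried by the event $\{\xi>0\text{ on }[0,T]\}$. By Jensen's inequality, this entropy is at least minus the logarithm of the Gaussian probability of that event. So (15) yields

$$\Theta(\ell_*+e_{a+\varepsilon}-e_a)\le\tfrac14+\varepsilon KL(a)+O(\varepsilon^2).$$

Both signs of $\varepsilon$ are allowed. By (11), $D(\pm q_a)\le\mp KL(a)$. Since $D(q)+D(-q)\ge0$, both inequalities are equalities:

$$D(\pm q_a)=\mp KL(a).\tag{16}$$

By continuity, (16) holds for every $a>0$.

***Step 5. Conclusion.*** The set $\mathcal E=\{q:D(q)+D(-q)=0\}$ is a closed linear subspace of $\mathcal V$. Moreover, $D(q+q')=D(q)+D(q')$ whenever $q\in\mathcal E$.

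We have $\lambda\ell_*'=\frac12q_{1/2}+\frac32q_{3/2}$, and (1) and (11) give $D(\lambda\ell_*')=-\frac14$. Since $L(\frac12)=3\pi/8$ and $L(\frac32)=\pi/16$, we obtain

$$K=\frac8{9\pi}.$$

By (16), $\mathcal E$ contains $e_a-e_{a'}=\int_a^{a'}q_b\,db$. By (10) and Statement 2.1,

$$D(\pm e_{a'})\le\Theta(\ell_*\pm e_{a'})-\tfrac14\to0\qquad\text{as }a'\to\infty.$$

Since $D(e_{a'})+D(-e_{a'})\ge0$, both terms tend to $0$. Hence

$$D(\pm e_a)=\mp K\int_0^\infty e^{-at}M(t)\,\frac{dt}t .$$

Now consider

$$\ell_{\kappa,H}-\ell_*=\sum_{n\ge0}\big(e_{n+H}+e_{n+\bar H}-2e_{n+1/2}+e_{n+5/2}-e_{n+1+\kappa}\big).$$

The tail $n>N$ of this series is bounded in modulus by $C\sum_{n>N}q_n\le Ce_N$. Its contribution to $D$ is therefore at most $C\,D(-e_N)\to0$ in modulus. So $D$ may be applied term by term, and (10) gives (5).

The same argument applies to $q=\sum_{n\ge0}q_{n+5/2}$ and gives

$$D(\pm q)=\mp K\int_0^\infty e^{-5t/2}\sqrt{1-e^{-t}}\,dt=\mp\frac8{9\pi}\cdot\frac\pi{16}=\mp\frac1{18}.$$

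By (2), both $\ell_{3/2+\varepsilon,1/2+\varepsilon}$ and $\ell_{3/2+\varepsilon,1/2}$ equal $\ell_*+\varepsilon q+O(\varepsilon^2)$ in the norm $\|\cdot\|$. Thus (11) gives (6). ∎

### Proof of Statement 1.5

***Part (a).*** Let $H=\frac12-\delta$ with $0<\delta\le\frac14$. For $\alpha=2$, the bracket in (5) equals

$$2e^{-t/2}(\cosh\delta t-1)-e^{-5t/2}(e^{\delta t}-1).$$

Use $e^{\delta t}-1\ge\delta t+\delta^2t^2/2$ and expand $\cosh\delta t$. In the terms of order four and higher, bound $\sqrt{1-e^{-t}}$ by $1$. Differentiation of the beta integral gives

$$K\int_0^\infty te^{-t/2}\sqrt{1-e^{-t}}\,dt=\tfrac49(1+2\ln2),\qquad K\int_0^\infty te^{-5t/2}\sqrt{1-e^{-t}}\,dt=\tfrac1{18}\big(2\ln2-\tfrac56\big).$$

Since $H\bar H=\frac14-\delta^2$, we obtain

$$\frac{\theta_{2,H}-H\bar H}\delta\ge\frac1{18}-A\delta-\frac K\delta\sum_{n\ge2}\frac{(4\delta^2)^n}n,$$

where

$$A=\tfrac49(1+2\ln2)-1-\tfrac1{36}\big(2\ln2-\tfrac56\big)\in(0,\,0.0453).$$

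The right side decreases in $\delta$. At $\delta=\frac14$ the sum equals $\ln\frac43-\frac14$, and the right side exceeds $0.0555-0.0114-0.0427>0$.

***Part (b).*** Let $H=\frac12+\delta$ with $0<\delta\le0.1$. Put $m=4.1\delta^2$ and $x=\lambda^2$. Since $e^{-m}<1-4\delta^2$, it suffices by (1) and Statement 1.1(a) to prove that

$$\ell_{1+H,H}(\lambda)\ge\ell_*(e^m\lambda).$$

The function $\lambda\ell_*'$ is increasing for $\lambda>0$, and $e^{-2m}\ge0.92$. Hence

$$\ell_*(e^m\lambda)-\ell_*(\lambda)\le m\Big(\frac{2x}{x+0.23}+\frac{2x}{x+2.07}\Big).$$

On the other hand, (2) gives

$$\begin{aligned}\ell_{1+H,H}-\ell_*&\ge\ln(1+\tan^2\pi\delta\,\tanh^2\pi\lambda)+\delta\sum_{n\ge0}q_{n+2.6}\\&\ge\pi^2\delta^2\tanh^2\pi\lambda+\delta\,e_{2.6}\ \ge\ 2.4\,m\Big(\frac x{x+0.11}+\frac{2x}{x+13.6}\Big).\end{aligned}$$

Here we used concavity of the logarithm and the inequalities $\tanh^2y\ge y^2/(1+y^2)$ and $\ln(1+y)\ge2y/(2+y)$. It remains to check that

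$$\frac{0.4}{x+0.11}+\frac{4.8}{x+13.6}\ge\frac2{x+2.07}.$$

After clearing denominators, this follows from $3.2x^2-10.7x+9.3>0$, which holds because the discriminant is negative.

***Part (c).*** Let $H<\frac12$. Since $\tanh^2\pi\lambda\ge4\lambda^2/(1+4\lambda^2)$, formula (2) gives

$$\ell_{1/2,H}\ge\ln(1+4\lambda^2/\sin^2\pi H)\ge e_{2H}.\tag{17}$$

Also $\ell_{1/2,H}(H\lambda)\to e_1(\lambda)$ locally uniformly as $H\to0$. By Statement 2.1 and (1), $\Theta(\ell_{1/2,H})=H+o(H)$; this is also contained in [13].

We know that $\Theta(\ell_{1-H,H})=H$. Convexity in $\kappa$, applied at the points $\frac12<1-H<1+H$, gives

$$0<H-\theta_{2,H}\le\frac{2H}{1/2-H}\big(\Theta(\ell_{1/2,H})-H\big)=o(H^2).$$

***Part (d).*** Let $h=\bar H\le\frac14$ and $\ell=\ell_{2-h,h}$, so that $\theta_{2,H}=\Theta(\ell)$. Put $f=\exp(-\ell_{1-h,h})$. The exponent corresponding to $f$ is $h$, and $e^{-\ell}\le f/(1+\lambda^2/4)$. On the band $\Lambda=\{2\le|\lambda|\le4\}$ one has $f\asymp h^2$. All constants below are independent of $h$.

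***Step 1.*** We show that $\Theta_u(\ell)\le h$ at a positive level $u$ of order $h$.

Let $k_1$ be the probability density proportional to $(\sin(t/4)/t)^4$. It has finite variance, and its Fourier transform is supported in $[-1,1]$. Put

$$k=(1-\varepsilon)\delta_0+\varepsilon k_1,\qquad\phi(t)=\varepsilon k_1(t)\cos3t .$$

Then $|\phi|\le k$ as measures, and $\hat\phi$ is supported in $\Lambda$. Fix $\varepsilon>0$ so small that

$$\hat k^2\ge\frac1{1+\lambda^2/4}\ \text{ on }\mathbb R,\qquad\frac9{16}\hat k^2\ge\frac1{1+\lambda^2/4}\ \text{ on }\Lambda.\tag{18}$$

Let $Y$ be the $T$-periodic process with weights $f$. Write $Y=Y_1+Y_2$, where $Y_2$ contains the frequencies in $\Lambda$. If $Y\ge0$, then $k*Y\ge|\phi*Y|=|\phi*Y_2|$. That is,

$$k*Y_1\ge U:=|\phi*Y_2|-k*Y_2 .$$

For a continuous periodic function $g$ let $\Pi(g)=P(k*Y_1\ge g)$, and let $\bar g$ be the mean of $g$ over a period. The functional $\Pi$ is log-concave, non-increasing and shift invariant. Averaging over shifts gives $\Pi(\bar g)\ge\Pi(g)$. Therefore

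$$\Pi(\tfrac34U+\tfrac14\bar U)\ge\Pi(U).$$

Now $\bar U$ is the mean of $|\phi*Y_2|$. For large $T$ its expectation is at least $2c_1h$. As a function of the standard normal coefficients, it has Lipschitz constant at most $Ch/\sqrt T$. Hence $P(\bar U<c_1h)\le e^{-c_2T}$.

Outside this event, $\frac34U+\frac14\bar U\ge u-\frac34k*Y_2$ with $u=c_1h/4$. Since $Y_1$ and $Y_2$ are independent, we get

$$P\big(k*(Y_1+\tfrac34Y_2)\ge u\big)\ge P(Y\ge0)-e^{-c_2T}.$$

By (18), the weights of the process on the left dominate $e^{-\ell}$, with equality at zero. So (7) and (8) give $\Theta_u(\ell)\le h$ whenever $h<c_2$.

***Step 2.*** By (17), $\ell\ge e_{2h}$. The process $X_{e_{2h}}(t)$ has the law of $\sqrt{2h}\,X_{e_1}(2ht)$. Slepian's inequality gives $\Theta_{-C}(e_1)\le\frac14$ for large $C$. Hence $\Theta_{-v}(\ell)\le h/2$ for $v=C\sqrt{2h}$.

By log-concavity, the exponent is a convex function of the level. Therefore

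$$\theta_{2,H}\le\frac v{u+v}\,h+\frac u{u+v}\cdot\frac h2\le h-ch^{3/2}.\qquad∎$$
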